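# On regular static solutions of the Bach–Einstein gravitational field equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three global statements are proved for the vacuum equations of Einstein–Weyl gravity with coupling length $l$. Every non-flat static spherically symmetric solution with a regular centre runs into a curvature singularity at finite distance, whatever its central curvature. This settles a question left open by Schmidt (1985). Without spatial symmetry or asymptotic conditions, every complete static solution with $R_{ij}R^{ij}\le 1/(49l^4)$ is flat. If arbitrary topology is admitted, there is at most one static spherically symmetric particle in Einstein's sense, and its mass must lie between $l/\sqrt3$ and $l\sqrt{2/5}$.

Für die Vakuumgleichungen der Einstein–Weyl-Gravitation werden drei globale Aussagen bewiesen. Jede nichtflache statische kugelsymmetrische Lösung mit regulärem Zentrum endet in endlichem Abstand in einer Krümmungssingularität. Jede vollständige statische Lösung mit $R_{ij}R^{ij}\le 1/(49l^4)$ ist flach. Bei beliebiger Topologie gibt es höchstens ein statisches kugelsymmetrisches Teilchen im Sinne Einsteins.

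## 1. Introduction

General Relativity has no regular, stationary, asymptotically flat vacuum solution that could represent a particle (Einstein, Pauli 1943). In the static case, completeness alone already forces flatness (Anderson 1999). A term quadratic in the Weyl tensor introduces a length $l$, so the question has to be asked again.

Stelle (1978) solved the linearized equations, and Fiedler, Schimming (1983) constructed the local spherically symmetric solutions with a regular centre. These depend on one parameter $\epsilon$. Schmidt (1985) proved that those with small $\epsilon\neq0$ leave a neighbourhood $|R_{ij}R^{ij}|<\delta l^{-4}$ of Minkowski space. His proof gives no value for $\delta$, and he treated $|\epsilon|\le1$ numerically. He argued that the asymptotically flat members form at most a discrete set, and left open whether this set is empty.

Lü, Perkins, Pope, Stelle (2015b) and Podolský, Švarc, Pravda, Pravdová (2018, 2020) classified the local power series solutions. The global solution space has been mapped numerically (Bonanno, Silveravalle, Zuccotti 2022; Silveravalle, Zuccotti 2023). The latter authors report a single regular non-flat solution, a symmetric wormhole of mass $M\simeq0.61\,l$. For black holes, Goldstein, Jejjala (2026) gave a computer-assisted existence proof.

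Without spherical symmetry, Nelson (2010) stated a vanishing theorem under curvature bounds and fall-off conditions. However, Lü et al. (2015a) showed that the underlying integral identity is indefinite once its signs are corrected. Gap theorems for the related Bach-flat metrics, such as that of Kim (2010), assume that the full curvature is small in $L^2$.

Here we remove each of the two restrictions in Schmidt's theorem in turn. After the field equations (sct. 2) and their linearizations (sct. 3), we treat all values of $\epsilon$ (sct. 4). We then drop spherical symmetry and obtain the explicit value $\delta=1/49$ (sct. 5). In sct. 6 we prove uniqueness and mass bounds for wormholes. The consequences for Einstein's particle programme are drawn in sct. 7.

## 2. Notations and field equations

The signature is $(-+++)$, $R_{ij}=g^{mn}R_{minj}$, and spheres have positive curvature. The Lagrangian is $R-\frac12l^2C_{ijmn}C^{ijmn}$. As in Schmidt (1985), its sign is the one that gives the Yukawa potential $e^{-r/l}/r$. We put $c=G=l=1$. The vacuum equations are
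$$R=0,\qquad \Box R_{ij}=R_{ij}-2R_{imjn}R^{mn}+\tfrac12g_{ij}R_{mn}R^{mn}.\tag{1}$$
A static solution is a smooth metric
$$ds^2=-N^2dt^2+h,\qquad N>0,\tag{2}$$
with $N$ and $h$ defined on a connected 3-manifold $\Sigma$. We call it *regular* if $(\Sigma,h)$ is complete.

In spherical symmetry we use the form of Podolský et al. (2018, 2020),
$$ds^2=r^2\left(-H\,dt^2+H^{-1}dy^2+d\Omega^2\right),\qquad H=N^2/r^2 .\tag{3}$$
Here $r(y)$ is the area radius. This form remains valid at stationary points of $r$. A prime denotes $d/dy$. Their field equations, with $\Omega=r$, $\mathcal H=-H$, coupling constant $1/2$ and $W=(2-H'')/6$, read
$$H''=2-6W,\qquad (Hr')'=Wr,\qquad W''=rr''-2r'^2,\tag{4}$$
$$H'W'=2W-3W^2+rr'H'+3Hr'^2-r^2 .\tag{5}$$
The system (4) is a regular ordinary differential equation for $r>0$, $H>0$. We define
$$p=\frac{r'}r,\quad f=Hp^2,\quad T=H'+2Hp=\frac{(N^2)'}{r^2},$$
$$a=W+f-1,\quad \sigma=W-pT,\quad Z=r^2-2W.\tag{6}$$
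In Schwarzschild coordinates $f=g^{rr}$. The eigenvalues of $r^2R^i{}_j$ are $a+\sigma,\ a-\sigma,\ -a,\ -a$, so
$$R_{ij}R^{ij}=(4a^2+2\sigma^2)/r^4 .\tag{7}$$

From (4) we get $(Hp)'=W-f$ and $H(p'-p^2)=\sigma$, and hence
$$f'=p(W+\sigma),\quad T'=2(1-f)-4W,\quad HW''=r^2\sigma,\quad Z''=6r'^2 .\tag{8}$$
Equation (5) becomes
$$H'W'=2W-3W^2+r^2(a-\sigma),\quad\text{so that}\quad (HW')'=2W-3W^2+r^2a .\tag{9}$$
Differentiating and inserting (8) and (9), one finds
$$\left(r^2T+4HW'-2H'W\right)'=6W^2 .\tag{10}$$

Where $r'\ne0$, let a dot denote $r\,d/dr$, and put $\tau=2\dot N/N$ and $\chi=d(rW)/dr$. Then (8) and (9) give
$$\dot f=W+\sigma,\qquad f\tau=W-\sigma,\tag{11}$$
$$\dot a=\chi+\sigma,\qquad \dot\sigma=\chi+2a+(1-\tau)\sigma,\qquad f\dot\chi=(r^2+W-\chi)\sigma,\tag{12}$$
$$f(\tau-2)\chi=(r^2-2W)a-(r^2+W)\sigma .\tag{13}$$

## 3. Linearizations

First consider a regular centre. There $f$ and $N$ are smooth even functions of $r$ with $f(0)=1$ and $N(0)>0$. Schmidt's parameter is defined by $f=1-\frac53\epsilon r^2+O(r^4)$. We let $y$ increase outwards.

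**Lemma 1.** *Near the centre,*
$$W=-\tfrac16\epsilon r^4+O(r^6),\qquad pT=\tfrac{10}3\epsilon r^2+O(r^4).$$
*If $\epsilon=0$, the solution is flat.*

*Proof.* By (11), $W$ and $\sigma$ are smooth, even and $O(r^2)$. The last equation of (12) gives $\dot\chi=O(r^4)$, so $W=O(r^4)$. Then (11) gives $\sigma=-\frac{10}3\epsilon r^2+O(r^4)$, and both expansions follow from (11) and (12).

If $\epsilon=0$, then $v=|a|+|\sigma|+|\chi|=O(r^4)$, while (12) gives $\dot v\le(2+O(r^2))v$. Gronwall's inequality for $v/r^2$ yields $v=0$. Hence $W=0$, $f=1$ and $\tau=0$ near the centre, and everywhere by uniqueness for (4). ∎

Second, we call an end *asymptotically flat* if $r$ is a coordinate on it and $f\to1$, $\dot f\to0$, $\tau\to0$ as $r\to\infty$. No rate of decay is assumed.

**Lemma 2.** *On an asymptotically flat end, $N$ has a limit $N_\infty>0$ and $y$ has a finite limit $y_\infty$. With $z=|y_\infty-y|$ and a constant $M$, the mass,*
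$$r=N_\infty/z,\qquad H=z^2-2Mz^3/N_\infty,\qquad W=2Mz/N_\infty .\tag{14}$$
*These hold up to errors which, with their first two derivatives, vanish faster than every power of $z$.*

*Proof.* By (11), $W$, $\sigma$ and $a$ tend to zero. Put $\psi=\chi/r$. Equation (13) gives $\psi=o(r)$ and $a=O(|\sigma|+|\psi|)$. Then (12) becomes
$$\frac{d\sigma}{dr}=\psi+o(|\sigma|+|\psi|),\qquad \frac{d\psi}{dr}=\sigma+o(|\sigma|+|\psi|).$$
For large $r$, therefore, $d(\sigma\psi)/dr\ge|\sigma\psi|$. Since $\sigma\psi$ cannot grow exponentially, $\sigma\psi\le0$. Thus $|\sigma|+|\psi|=|\sigma-\psi|$, and $d(\sigma-\psi)^2/dr\le-(\sigma-\psi)^2$. So $\sigma$, $\chi$ and $a$ decay exponentially.

Up to exponentially small terms it follows that $W=2M/r$ and $f=1-2M/r$. The function $q=\sqrt f/N$ satisfies $\dot q=q\sigma/f$, so it tends exponentially to a positive limit $1/N_\infty$. Now $|r'|=r^2q$ and $H=f/(qr)^2$ give (14).

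The derivatives are controlled by $W'=p(\chi-W)$, $pH'=f(\tau-2)$, (4) and (8). These express them through the quantities just estimated, with coefficients of polynomial growth. ∎

## 4. Monotonicity

**Theorem 1.** *Continue a spherically symmetric solution with a regular centre and $\epsilon\neq0$ outwards, as far as (4) holds with $r,H>0$. Then it ends at finite proper distance from the centre, and $R_{ij}R^{ij}\to\infty$ there. If $\epsilon<0$, then $r$ increases to infinity. If $\epsilon>0$, then $r$ passes through one maximum and returns to zero.*

In particular, the solution is not asymptotically flat, and it never reaches a regular horizon. In the proof, $y_+$ is the right end of the interval of existence. The letters $c$ and $C$ denote positive constants in estimates that hold away from the centre.

*Proof for $\epsilon<0$.* By Lemma 1, near the centre
$$r'>0,\quad W>0,\quad W'>0,\quad f>1,\quad T<0 .$$
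These inequalities imply $\sigma>0$. By (4) and (8), they make $Hr'$, $W$, $W'$, $f$ and $-T$ increase, so they hold up to $y_+$. Moreover $(1/r)''=-W''/r^3<0$. A positive, decreasing, concave function cannot exist on a half-line, so $y_+<\infty$.

Suppose that $r$ stays bounded. The convex function $Z$ is bounded below near $y_+$, so $W$ and $H''$ are bounded. There are two cases.

- If $H\to0$, then $H\le C(y_+-y)$ and $r'\ge c/(y_+-y)$. This contradicts the bound on $r$.
- If $H$ has a positive limit, then $r'$, $Z'$ and $W'$ stay bounded, and the solution extends beyond $y_+$.

Hence $r\to\infty$.

From $\tau=T/(Hp)$ and (8) we get
$$\dot\tau=\tau-2(1-1/f)-(4+\tau)W/f .$$
So $\dot\tau\le\tau<0$ whenever $\tau\ge-4$, and eventually $\tau\le-4$. Then $\dot f=2W-f\tau\ge4f$, which gives $f\ge cr^4$. The proper distance $\int dr/\sqrt f$ converges. Also $a/r^2\to\infty$, so (7) diverges.

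*Proof for $\epsilon>0$.* We proceed in four steps.

**Step 1: $r$ reaches a maximum.** Near the centre
$$W<0,\quad W'<0,\quad f<1,\quad T>0 .$$
Let $I$ be the maximal interval, starting at the centre, on which $r'>0$. On $I$ these inequalities imply $\sigma<0$, $W''<0$, $f'<0$ and $T'>0$, so they persist.

Since $\dot f<W\le-c$ and $f\geq0$, the radius is bounded on $I$. Since $N$ increases, $H\ge c$. From $(Hr')'=Wr\le-c$ we see that $I$ is bounded above and that $r'$ is bounded. Then $Z''=6r'^2$ bounds $W$ and $W'$, and therefore $H$ and $H'$. So $I$ ends at a point $y_1<y_+$, where
$$r'=0,\qquad H'=T>0,\qquad W<0,\qquad W'<0 .$$

Beyond $y_1$, as long as $W<0$, we have $r'<0$ and $W'=rr'-Z'/2\le-Z'(y_1)/2=W'(y_1)$. Hence on all of $(y_1,y_+)$
$$r'<0,\qquad W\le-c\,(y-y_1),\qquad H'>0 .\tag{15}$$

**Step 2: an auxiliary inequality at $y_1$.** Put
$$V=12H-18HW-2H'^2,\qquad X=H'W-3HW' .$$
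By (4), (8) and (9),
$$V'=6X+4H',\qquad X'=-2W-r^2(2a+\sigma).$$
On $I$ the functions $W$, $a$ and $\sigma$ are negative, and $X\to0$ at the centre. So $X>0$ on $I$.

The function $H'$ is negative near the centre and increasing, so it has exactly one zero $y_0<y_1$. There $V>0$. Since $V'>0$ on $[y_0,y_1]$, we get $V(y_1)>0$.

**Step 3: $U=H'+3Hp$ stays positive.** We have $U(y_1)>0$, $U'=2-3W-3f$ and
$$\sigma-a=1-pU .\tag{16}$$
At a zero of $U$ we have $f=H'^2/(9H)$, and therefore $U'=V/(6H)$.

For $y\ge y_1$ and $U\ge0$, equations (9) and (16) give $H'W'<2W-3W^2$. Consequently
$$H'V'=-18HH'W'+(4+6W)H'^2>-3WV+4H'^2 .$$
So $V$ cannot have a first zero while $U\geq0$, and $U$ cannot have a first zero while $V>0$. Both are positive on $[y_1,y_+)$. In particular, $rH^{1/3}$ increases.

**Step 4: the singularity.** Let $m(y)=\max_{[y_1,y]}|r'|$. By (4), (8) and (15),
$$-r''\le C|W|\le CZ,\qquad Z'\le Z'(y_1)+6r(y_1)\,m .$$
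Gronwall's inequality bounds $m$ and $Z$ on bounded intervals. It thereby bounds $W$, $W'$, $H$ and $H'$, and also $1/r\le CH^{1/3}$. So $y_+=\infty$.

By (15), $H'\ge cy^2$ and $H\ge cy^3$ for large $y$. Hence the proper distance $\int r\,dy/\sqrt H$ converges.

Suppose $r\ge r_*>0$. Then $-(Hr')'\ge r_*(H''-2)/6$, and so $-r'\ge cH'/H$ for large $y$. This is not integrable, a contradiction. Thus $r\to0$. Finally, (16) gives $\sigma-a\ge1$, and (7) gives
$$R_{ij}R^{ij}\ge\frac{4(\sigma-a)^2}{3r^4}\ge\frac4{3r^4}\to\infty .\qquad ∎$$

## 5. The maximum principle

We now drop spherical symmetry. For a static metric $R_{ij}R^{ij}$ is non-negative.

**Theorem 2.** *A regular static solution of (1) with $R_{ij}R^{ij}\le1/49$ everywhere is flat.*

Nothing is assumed about the Weyl tensor, the topology of $\Sigma$ or the behaviour at infinity.

We use the maximum principle of Omori (1967) and Yau (1975). On a complete manifold with Ricci curvature bounded below, a smooth function $u$ that is bounded below has a minimizing sequence along which $|\nabla u|\to0$ and $\liminf\Delta u\ge0$. For $G\ge0$ and $u=(1+G)^{-1/2}$ one has $u^4\Delta G=6|\nabla u|^2-2u\Delta u$. This gives the following standard consequence (cf. Cheng, Yau 1975), for constants $\beta,c>0$:

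$(\ast)$ If $G\ge0$ and $\Delta G\ge cG^2$ wherever $G>\beta$, then $G\le\beta$.

The idea of the proof is that the Bochner formula for $\log N$, used as in Yau's gradient estimate, controls the Weyl term in (1).

*Proof of Theorem 2.* The Riemannian metric $N^2dt^2+h$ satisfies (1) too, with $\Box$ replaced by its Laplacian $\Delta$. It is complete, being a warped product of complete manifolds (Bishop, O'Neill 1969). Its Ricci tensor $E$ obeys $|E|^2=R_{ij}R^{ij}$, so $(\ast)$ is available.

We use an orthonormal frame with index $0$ along $\partial_t$. Put
$$\phi=\log N,\qquad x=|\nabla\phi|^2,\qquad e=\Delta\phi=-E_{00}.$$
The spatial part of $E$ is $\frac e3h+F$ with $F$ trace-free, and $|E|^2=\frac43e^2+|F|^2$. Let $K$ be the trace-free spatial Hessian of $\phi$.

**The equation for $x$.** The full Hessian of $\phi$ has $00$-component $x$ and spatial trace $e-x$. Bochner's formula gives
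$$\tfrac12\Delta x=\tfrac43x^2+\tfrac13e^2+|K|^2-\tfrac13ex+F(\nabla\phi,\nabla\phi)+\nabla\phi\cdot\nabla e .$$
We have $|F(\nabla\phi,\nabla\phi)|\le\sqrt{2/3}\,|F|x$ and $\frac13|e|+\sqrt{2/3}\,|F|\le\frac{\sqrt3}2|E|$. Hence
$$\tfrac12\Delta x\ge\tfrac43x^2+|K|^2-\tfrac{\sqrt3}2|E|x-\sqrt x\,|\nabla e| .\tag{17}$$

**The equation for $|E|^2$.** Contracting (1) with $E$ gives
$$\tfrac12\Delta|E|^2=|\nabla E|^2+|E|^2-2C_{imjn}E^{ij}E^{mn}+2\operatorname{tr}E^3 .$$
The Weyl tensor of a static metric is determined by its electric part $\mathcal E_{\alpha\beta}=C_{0\alpha0\beta}$. With $^\circ$ denoting the trace-free spatial part,
$$\mathcal E=-K-(d\phi\otimes d\phi)^\circ-\tfrac12F,\qquad |\mathcal E|\le|K|+\sqrt{2/3}\,x+\tfrac12|E| .$$
The spatial components of the Weyl tensor are
$$C_{\alpha\gamma\beta\delta}=-\mathcal E_{\alpha\beta}h_{\gamma\delta}-\mathcal E_{\gamma\delta}h_{\alpha\beta}+\mathcal E_{\alpha\delta}h_{\gamma\beta}+\mathcal E_{\gamma\beta}h_{\alpha\delta}.$$
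Using $|(F^2)^\circ|=|F|^2/\sqrt6$, we obtain
$$|C_{imjn}E^{ij}E^{mn}|=\left|-\tfrac83e\,\mathcal E\cdot F+2\,\mathcal E\cdot F^2\right|\le\tfrac4{\sqrt6}|\mathcal E||E|^2 .$$

A trace-free symmetric $4\times4$ matrix satisfies $|\operatorname{tr}E^3|\le|E|^3/\sqrt3$ (Okumura 1974). Each spatial derivative $\nabla_\alpha E$ is trace-free with $00$-component $-\partial_\alpha e$, so $|\nabla E|^2\ge\frac43|\nabla e|^2$. Since $4/\sqrt6+2/\sqrt3<14/5$, we arrive at
$$\tfrac12\Delta|E|^2\ge\tfrac43|\nabla e|^2+|E|^2\left(1-\tfrac8{\sqrt6}|K|-\tfrac83x-\tfrac{14}5|E|\right).\tag{18}$$

**Combination.** Suppose that $\eta=\sup|E|\in(0,1/7]$. Put
$$\xi=x/\eta,\qquad s=|E|/\eta\in[0,1],\qquad G=\xi+s^2/2 .$$
Add $1/(2\eta)$ times (18) to (17), and complete the squares in $|K|$ and $|\nabla e|$. This yields
$$\frac{\Delta G}{2\eta}\ge\tfrac43\xi^2-\left(\tfrac38+\tfrac{\sqrt3}2s+\tfrac43s^2\right)\xi+s^2\left(\tfrac1{2\eta}-\tfrac75s-\tfrac23s^2\right).$$
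The last bracket exceeds $7/5$, and $\frac{\sqrt3}2s\le\frac14+\frac34s^2$. Therefore
$$\frac{\Delta G}{2\eta}\ge B:=\tfrac43\xi^2-\tfrac58\xi+s^2\left(\tfrac75-\tfrac{25}{12}\xi\right).$$

We claim that $B>0$ wherever $G\ge1/2$. As $B$ is affine in $s^2$, it suffices to check the end points of the admissible range of $s^2$.

- For $s=0$ and $\xi\ge1/2$, we have $B=\xi(\frac43\xi-\frac58)>0$.
- For $s=1$, we have $B=\frac43\xi^2-\frac{65}{24}\xi+\frac75$, whose discriminant is negative.
- For $s^2=1-2\xi$, we have $B=\frac{11}2\xi^2-\frac{661}{120}\xi+\frac75$, whose discriminant is negative.

For large $\xi$, $B$ grows like $\frac43\xi^2$. By continuity there are $\beta\in(0,1/2)$ and $c>0$ such that $\Delta G\ge cG^2$ wherever $G>\beta$. Then $(\ast)$ gives $G\le\beta$, whereas $\sup s=1$ gives $\sup G\ge1/2$. This contradiction shows that $E=0$.

Now (17) gives $\Delta x\ge\frac83x^2$, so $x=0$ by $(\ast)$. Thus $N$ is constant and $h$ is Ricci-flat, hence flat. ∎

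## 6. Convexity

Theorem 1 leaves the spherically symmetric solutions without a centre. By a *wormhole* we mean a static spherically symmetric solution on $\Sigma=\mathbb R\times S^2$ with two asymptotically flat ends. Let $N_\pm$ and $M_\pm$ be the limits of $N$ and the masses of the two ends.

**Theorem 3.** *For each value of $N_+/N_-$ there is at most one wormhole, up to isometry. Its masses satisfy*
$$\frac1{\sqrt3}<\frac{N_+M_++N_-M_-}{N_++N_-}<\sqrt{\frac25}.\tag{19}$$
*If $N_+=N_-$, it is reflection symmetric.*

*Proof.* By Lemma 2 we can rescale $t$ and translate $y$ so that $y$ runs through $(0,1)$. Write $N_\pm=\sqrt b\,\nu_\pm$ with $\nu_++\nu_-=1$, and $r=\sqrt b\,\omega$. The numbers $\nu_\pm$ are prescribed, while $b$ is unknown. Equations (4) become
$$(H\omega')'=W\omega,\qquad W''=b\,(\omega\omega''-2\omega'^2).\tag{20}$$

**A comparison pair.** On $(0,\nu_-]$ put
$$\omega_0=\nu_-/y,\qquad H_0=y^2(1-y/\nu_-)^2 .$$
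On $[\nu_-,1)$ use the same formulas with $1-y$ and $\nu_+$ in place of $y$ and $\nu_-$. Each piece is an extreme Reissner–Nordström exterior.

Then $H_0\in C^2[0,1]$, and on the first piece $W_0=2(y/\nu_-)(1-y/\nu_-)$. The pair solves the first equation of (20). This includes the junction, where $H_0$ has a double zero. In the sense of distributions,
$$\omega_0\omega_0''-2\omega_0'^2=(\nu_+^{-1}+\nu_-^{-1})\,\delta(y-\nu_-),$$
and $\int_0^1W_0^2\,dy=2/15$.

**A functional.** Let $H\in C^2[0,1]$ be non-negative with $H=H'=0$ at both ends, and put $W=(2-H'')/6$. Let $\omega$ be $\omega_0$ or the function belonging to some wormhole with the given $\nu_\pm$. Define
$$J(H,\omega)=1+\int_0^1\left[H(\omega\omega''-2\omega'^2)-\omega^2+\omega_0^2\right]dy .$$
The integral converges by Lemma 2. We shall use the identity
$$H(\omega\omega''-2\omega'^2)-\omega^2=-3(H\omega'^2+W\omega^2)+\left(H\omega\omega'-\tfrac12H'\omega^2\right)'.\tag{21}$$
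The functional has three properties.

(i) If $(H\omega')'=W\omega$, then
$$J(H,\omega)-J(H,\tilde\omega)=3\int_0^1H\omega^2\left[(\tilde\omega/\omega)'\right]^2dy\ge0 .$$
This is Jacobi's transformation applied to (21). There are no boundary terms, because $\tilde\omega-\omega$ vanishes to infinite order at the ends.

(ii) For a wormhole $(H,\omega,b)$ and any $\tilde H$, the second equation of (20) gives, with the scalar product of $L^2(0,1)$,
$$b\left[J(\tilde H,\omega)-J(H,\omega)\right]=\int_0^1(\tilde H-H)W''dy=6\langle W,W-\tilde W\rangle .$$

(iii) For a wormhole,
$$bJ(H,\omega)=N_+M_++N_-M_-=3\|W\|^2 .$$
To see this, note that by (20) the expression (21), multiplied by $b$, equals $-(2Hrr'+\frac12H'r^2)'$. By (14) its integral over $(z,1-z)$ is
$$-(N_+^2+N_-^2)/z+N_+M_++N_-M_-+o(1).$$
The integral of $b\omega_0^2$ over the same interval is $(N_+^2+N_-^2)/z-b$. This proves the first equality. The second follows from (10), since the bracket there tends to $\pm2N_\pm M_\pm$ at the two ends.

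**The basic inequality.** The boundary conditions give $\int_0^1 W\,dy=1/3$. So $w=3W-1$ has mean zero, and we put $\alpha=\|w\|$. For the comparison pair, $\alpha_0^2=1/5$ and $J(H_0,\omega_0)=1$. For a wormhole, (i) gives
$$J:=J(H,\omega)\ge J(H,\omega_0)=1+(\nu_+^{-1}+\nu_-^{-1})H(\nu_-)>1 .$$

Let $(\tilde H,\tilde\omega)$ be a second wormhole or the comparison pair, and put $\tilde J=J(\tilde H,\tilde\omega)$. By (i), $\tilde J\ge J(\tilde H,\omega)$. Use (ii), and eliminate $b$ by (iii). The result is
$$\frac{\tilde J}J\ge1+2\,\frac{\alpha^2-\langle w,\tilde w\rangle}{1+\alpha^2}\ge1+\frac{2\alpha(\alpha-\tilde\alpha)}{1+\alpha^2}.\tag{22}$$
For the comparison pair the left side is less than 1. Hence every wormhole has $\alpha<\alpha_0=1/\sqrt5$.

**Uniqueness.** Take two wormholes and write (22) in both orders. The right sides are positive, and multiplication gives
$$1\ge1+\frac{2(\alpha-\tilde\alpha)^2(1-3\alpha\tilde\alpha)}{(1+\alpha^2)(1+\tilde\alpha^2)} .$$
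Since $3\alpha\tilde\alpha<3/5$, this forces $\alpha=\tilde\alpha$. Then (22) gives $J=\tilde J$ and $\langle w,\tilde w\rangle\ge\alpha^2$, so $w=\tilde w$. It follows that $H=\tilde H$. Now (i) gives $\omega=\tilde\omega$, and (iii) gives $b=\tilde b$.

If $N_+=N_-$, apply this to the wormhole and its image under $y\mapsto1-y$ to obtain the symmetry.

**The mass.** Let $\bar M$ be the mean in (19). By (iii), $3\bar M^2=(1+\alpha^2)J>1$, which is the lower bound. For the upper bound, (22) with the comparison pair gives
$$3\bar M^2\le\frac{(1+\alpha^2)^2}{1+3\alpha^2-2\alpha\alpha_0}<1+\alpha_0^2=\frac65 .$$
The strict inequality follows from
$$(1+\alpha_0^2)(1+3\alpha^2-2\alpha\alpha_0)-(1+\alpha^2)^2=(\alpha_0-\alpha)^2(1-\alpha^2-2\alpha\alpha_0)>0 .\qquad ∎$$

## 7. Discussion – Einstein's particle programme

Let a *particle* be a regular, non-flat, static, spherically symmetric vacuum solution with exactly one end, this end being asymptotically flat. We restore the length $l$.

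**Corollary.** *There is no particle on $\Sigma=\mathbb R^3$. With arbitrary topology there is at most one. If it exists, $\Sigma$ is $\mathbb{RP}^3$ with a point removed, and its mass satisfies $l/\sqrt3<M<l\sqrt{2/5}$.*

*Proof.* The orbit space of the rotation group is a half-line. The orbit over its end point is a point or a projective plane. A point is a regular centre, which Lemma 1 and Theorem 1 exclude. In the other case, the double cover of $\Sigma$ is a wormhole with $N_+=N_-$ and $M_+=M_-$, and Theorem 3 applies. ∎

So the set of asymptotically flat solutions about which Schmidt asked is empty, and in his spherically symmetric setting every value of $\delta$ is admissible. A change of topology can add at most a single mass, lying between $0.577\,l$ and $0.633\,l$. The numerical value $0.61\,l$ of Silveravalle, Zuccotti (2023) falls in this interval.

*Remark.* Add a term $R^2$ to the Lagrangian, with the sign for which the trace equation is $\Box R=m_0^2R$ with $m_0^2>0$. If the solution is regular with bounded Ricci tensor, the Omori–Yau principle gives $R=0$. If $R\to0$ at every end, the ordinary maximum principle does the same (cf. Nelson 2010). The field equations then reduce to (1). Thus Theorem 2 extends to this theory, and so do Theorem 3 and the Corollary when $R\to0$ at infinity.

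We have not proved that the wormhole exists. If the numerical solution is accepted, then some curvature bound in Theorem 2 is necessary, although we do not expect $1/49$ to be the best constant. Whether $\mathbb R^3$ carries regular static solutions of large curvature without spherical symmetry is not decided here.
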